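\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The general self-dual solution of Minimal Massive 3D Gravity with a Maxwell-Chern-Simons field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the local solutions of Minimal Massive Gravity (MMG) with a self-dual, that is null, Maxwell-Chern-Simons field, without assuming any symmetry or ansatz. They are Kundt spacetimes and form three families. Two are integrated completely, and the known $pp$-waves are a proper subfamily of the first. The third reduces to a planar autonomous system followed by linear ordinary differential equations. It has non-constant scalar curvature and exists for all couplings, even in vacuum, where it had been ruled out. The reduction extends to all Kundt solutions with an aligned non-null field. We also find every solution with a null Killing vector that preserves the Maxwell field. When the Maxwell field is massive, such a vector forces self-duality except for at most three values of the cosmological constant, whose additional solutions we give explicitly.
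\end{abstract}

\section{Introduction}

Einstein gravity in three dimensions acquires a local degree of freedom when a gravitational Chern-Simons term is added. In the resulting Topologically Massive Gravity (TMG) \cite{djt}, a positive energy for the bulk graviton is incompatible with positive central charges on the $AdS_3$ boundary. Minimal Massive Gravity (MMG) \cite{mmg} deforms TMG by a term quadratic in the curvature and meets both requirements in an open region of its parameter space \cite{redux}.

Known vacuum solutions of MMG include waves \cite{alishahiha}, spacetimes inherited from TMG \cite{altas}, homogeneous spacetimes \cite{charyyev} and the general supersymmetric solution \cite{drs}. In TMG, the solutions with a null Killing vector were classified in \cite{gps}. The larger class of Kundt solutions, which have an expansion-free null geodesic congruence, was studied in \cite{chakhad,cps}. Deger and Sar{\i}o\u{g}lu \cite{ds} carried the Kundt analysis over to vacuum MMG. They found deformations of round and warped $(A)dS$ with constant scalar invariants, and a solution with non-constant invariants at the merger point, where the two maximally symmetric vacua coincide. They concluded that the equations of the generic branch are overdetermined.

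Matter was coupled to MMG in \cite{art}. Scalar domain walls were studied in \cite{arvanitakis}, and warped black holes with a Maxwell-Chern-Simons field in \cite{nam}. Solutions whose electric and magnetic components are equal up to sign, traditionally called self-dual, were obtained for Einstein gravity in \cite{do} and for TMG in \cite{dsar}. Kundt solutions with Maxwell fields or null matter have been analysed in Einstein gravity \cite{psm,pp}, and those with null matter in TMG and New Massive Gravity \cite{kk}. These analyses do not cover MMG, whose source is quadratic in the stress tensor and contains its derivative. The work closest to ours is that of Cebeci, Dereli and \c{S}entorun \cite{cds}. They inserted
\begin{equation}
g=d\rho^2+2e^{2c\rho}du\,d\hat v+f_0(u,\rho)\,du^2 ,\qquad
F=E(u,\rho)\,e^0\wedge e^1+B(u,\rho)\,e^1\wedge e^2
\label{ansatz}
\end{equation}
into the equations of MMG with a Maxwell-Chern-Simons field, argued that $E=-B$ is necessary, and integrated the remaining equations.

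In this work we remove the ansatz (\ref{ansatz}) altogether. Section 2 puts the field equations in a form that has a simple differential identity. In Section 3 we show that self-duality, in its invariant form $F\wedge\ast F=0$, implies that the spacetime is Kundt. We then reduce the general aligned Kundt problem to ordinary differential equations. Section 4 lists all self-dual solutions and shows that the generic branch discarded in \cite{ds} does exist. In Section 5 we drop self-duality and alignment and assume only a null Killing vector preserving $F$. This gives a uniqueness theorem for the waves of \cite{cds} together with all its exceptions, some of which have the form (\ref{ansatz}) with $E^2\neq B^2$. Fields are smooth, and statements are local unless we say otherwise.

\section{MMG with a Maxwell-Chern-Simons field}

We use the signature $(-++)$, take $\epsilon_{012}=1$, and write $(S\times S')_i=\epsilon_{ijl}S^j\wedge S'^l$ for vector-valued forms, so that $\ast e=\frac12 e\times e$. With $\omega^i=\frac12\epsilon^{ijl}\omega_{jl}$, the torsion and curvature are $T=de+\omega\times e$ and $R=d\omega+\frac12\omega\times\omega$. The Lagrangian of \cite{cds} is
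\begin{align}
\mathcal L={}&-\sigma\,e\cdot R+\Lambda\ast1+\frac1\mu\Big(\omega\cdot d\omega+\frac13\,\omega\cdot\omega\times\omega\Big)+\lambda\cdot T+\frac\alpha2\,e\cdot\lambda\times\lambda\nonumber\\
&-\frac12F\wedge\ast F-\frac m2A\wedge F ,
\end{align}
where $F=dA$. We assume throughout that $\alpha\neq0$ and $s:=1+\alpha\sigma\neq0$. In terms of the 1-form $H=\ast F$, the Maxwell equations are
\begin{equation}
dH=m\ast H ,\qquad d\ast H=0 .
\label{max}
\end{equation}
The stress-energy 2-forms are $t_i=t_{ij}\ast e^j$ with $t_{ij}=H_iH_j-\frac12\eta_{ij}H_lH^l$, and the other field equations are
\begin{gather}
-\sigma R+\Lambda\ast e+d\lambda+\omega\times\lambda+\frac\alpha2\lambda\times\lambda+t=0 ,\nonumber\\
-\sigma T+\frac2\mu R+e\times\lambda=0 ,\qquad T+\alpha\,e\times\lambda=0 .
\label{first}
\end{gather}
Let $\bar\omega$ be the Levi-Civita connection, with curvature $\bar R$ and covariant exterior derivative $D$. The last equation gives $\omega=\bar\omega-\alpha\lambda$. Hence $R=\bar R-\alpha\Sigma$, where $\Sigma=D\lambda-\frac\alpha2\lambda\times\lambda$. The first two equations become $\Sigma=\sigma R-\Lambda\ast e-t$ and $R=-\frac12\mu s\,e\times\lambda$. We introduce
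\begin{equation}
M=\frac{\mu s^2}{2\alpha} ,\qquad \nu=\frac{\mu s}{2\alpha} ,\qquad K=\alpha\Lambda+\frac14\sigma^2\mu^2s^2 ,\qquad N=K+M^2-\nu^2 ,
\label{par}
\end{equation}
and $\psi=-\alpha\lambda+\frac12\sigma\mu s\,e$. Then (\ref{first}) is equivalent to
\begin{gather}
\bar R=M\,e\times\psi-N\ast e-\alpha t ,\label{eqR}\\
\mathcal E:=D\psi+\frac12\psi\times\psi-K\ast e-\alpha t=0 .\label{eqE}
\end{gather}
Both $M$ and $\nu$ are non-zero, and $K=0$ is the merger point. Equation (\ref{eqR}) merely defines $\psi_i=\psi_{ij}e^j$, with $\psi_{ij}$ symmetric, in terms of $g$ and $H$. In vacuum $M\psi$ is a shifted Schouten form. Similar variables were used in \cite{arvanitakis,dgrs}.

We shall need the on-shell consistency of MMG \cite{mmg,art} in the following form. \emph{If (\ref{max}) and (\ref{eqR}) hold, then the matrix defined by $\mathcal E_i=\mathcal E_{ij}\ast e^j$ is symmetric and}
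\begin{equation}
D\mathcal E+\psi\times\mathcal E=0 .
\label{bianchi}
\end{equation}
Indeed, (\ref{max}) implies $Dt=0$. Applying $D$ to (\ref{eqR}) then gives $e\times D\psi=0$, which says that the matrix of $D\psi$ is symmetric. The other terms of $\mathcal E$ are symmetric as well. Next,
\[
D\mathcal E=(\bar R+D\psi)\times\psi=\Big(\mathcal E+M e\times\psi-\frac12\psi\times\psi+(K-N)\ast e\Big)\times\psi .
\]
The product of a 2-form and a 1-form with symmetric matrices is dual to the commutator of these matrices. Apart from $\mathcal E$, each term in the bracket has a matrix that is a polynomial in $\psi_{ij}$, so it drops out. This proves (\ref{bianchi}).

\section{Kundt solutions}

We call a solution \emph{aligned Kundt} if there is a function $u$ such that $du$ is non-zero and null, and
\begin{equation}
d\ast du=0 ,\qquad du\wedge F=0 .
\label{aligned}
\end{equation}
The vector $\ell$ dual to $du$ is then geodesic and expansion-free. For $F=0$ this is the usual Kundt condition.

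Every self-dual solution is aligned Kundt near a point where $F\neq0$. To see this, note that $H$ is null, so (\ref{max}) gives $H\wedge dH=mH\wedge\ast H=0$. By the Frobenius theorem $H=\phi\,du$, with $\phi\neq0$ and $du$ null, and so $du\wedge F=0$. Contracting $d\phi\wedge du=m\phi\ast du$ with $\ell$ gives $\ell(\phi)=0$. The equation $d\ast H=0$ now reduces to $d\ast du=0$.

Consider any aligned Kundt solution, and choose coordinates $(u,v,x)$ with $\ell=\partial_v$. The first condition in (\ref{aligned}) says that $g_{xx}$ is independent of $v$. Replacing $x$ by $\rho=\pm\int\sqrt{g_{xx}}\,dx$, we obtain
\begin{equation}
g=d\rho^2+2\,du\,dv+2W\,du\,d\rho+f\,du^2 ,\qquad H=n\,d\rho+\phi\,du ,
\label{kundt}
\end{equation}
where all four functions may depend on $u,v,\rho$. The Appendix gives the field equations in a null frame $\partial_\pm,\partial_1$. They are written in terms of $a=\frac12\partial_vW$, $b=\frac12\partial_vf$, $z=\frac12\partial_1f-\partial_+W$ and
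\begin{equation}
(Q,P,X,Y,U,V)=(\psi_{--},\psi_{-1},\psi_{-+},\psi_{11},\psi_{1+},\psi_{++}) .
\label{comp}
\end{equation}
A prime stands for $\partial_\rho$ and a dot for $\partial_u$. Alignment means that the component $h=H_-$ vanishes, so $Q=0$ and $MP=\partial_va$ by (\ref{R1}). The Maxwell equations become
\begin{equation}
\partial_vn=0 ,\qquad \partial_v\phi=mn ,\qquad n'=(2a-m)n ,\qquad \partial_1\phi+m\phi=\dot n .
\label{maxK}
\end{equation}

We first prove that $P=0$. The corresponding vacuum branch was discussed in \cite{ds}. Suppose that $P\neq0$ on an open set. The $v$-derivative of the third equation in (\ref{maxK}) gives $n=0$ there. Equation (\ref{E1}) reads $\partial_vP=P^2$, so after a shift of $v$ by a function of $(u,\rho)$,
\[
P=-\frac1v ,\qquad a=a_0(u,\rho)-M\ln|v| .
\]
The monomials $v^pa^r$, with integers $p$ and $r\geq0$, are linearly independent over the functions of $(u,\rho)$. Their span is closed under differentiation and under integration in $v$. Let $O(p_0,r_0)$ denote any element of this span in which each monomial has either $p<p_0$, or $p=p_0$ and $r\leq r_0$. We have $\partial_vW=2a$, while (\ref{E2}) and (\ref{R3}) give $\partial_v(vX)=a$ and $\partial_vb=a^2+2MX-N$. Therefore
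\[
W=2va+O(1,0) ,\quad X=a+O(0,0) ,\quad b=va^2+O(1,1) ,\quad f=O(2,2) .
\]
Equation (\ref{R4}) now yields
\[
MU=b'-W\partial_vb-\dot a_0-\frac{Mf}{2v}=-2va^3+O(1,2) .
\]
In (\ref{E5}) the terms $\partial_+P=-f/2v^2$, $bP$, $X^2$ and $K$ are all $O(0,2)$, whereas $\partial_vU=-2a^3/M+O(0,2)$. Nothing cancels the cubic term, which is a contradiction.

Thus $P=0$, and $a$ is independent of $v$. So are $X$, by (\ref{E2}), and $Y$, by (\ref{R2}). A shift of $v$ sets $W=2av$. Integrating (\ref{R3}) and (\ref{maxK}) in $v$, we find
\begin{equation}
\begin{gathered}
g=d\rho^2+2\,du\,dv+4av\,du\,d\rho+(\kappa v^2+2b_0v+f_0)\,du^2 ,\\
\ast F=n\,d\rho+(mnv+\phi_0)\,du ,\qquad \kappa:=a^2+2MX-N-\frac\alpha2n^2 .
\end{gathered}
\label{sol}
\end{equation}
A subscript $0$ denotes the value at $v=0$. Equation (\ref{E5}) gives $U=U_1v+U_0$, with
\begin{equation}
U_1:=K-X^2+\frac\alpha2n^2 .
\label{U1}
\end{equation}
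From (\ref{R2}), (\ref{E3}), (\ref{maxK}) and the sum of (\ref{E3})--(\ref{E5}) we obtain, in this order,
\begin{equation}
\begin{gathered}
a'=a^2+M(X+Y)-N+\frac\alpha2n^2 ,\qquad X'=a(X-Y)+XY-K+\frac\alpha2n^2 ,\\
n'=(2a-m)n ,\qquad X^2+2XY=3K-\frac\alpha2n^2 .
\end{gathered}
\label{nonlin}
\end{equation}
At $v=0$ we have $\partial_1=\partial_\rho$, $\partial_+=\partial_u-\frac12f_0\partial_v$ and $z_0=\frac12f_0'+af_0$. There, the last equation in (\ref{maxK}), together with (\ref{E6}) and (\ref{R4}), gives
\begin{equation}
\phi_0'+m\phi_0=\dot n ,\qquad U_0'+(X-a)U_0=\dot Y-\alpha n\phi_0 ,\qquad b_0'=MU_0+\dot a+\alpha n\phi_0 .
\label{lin1}
\end{equation}
Finally, eliminating $V$ from (\ref{E7}) by (\ref{R4}) leaves a third order equation for $f_0$:
\begin{equation}
(\partial_\rho+a+Y)(z_0'+\alpha\phi_0^2)+M(Y-X)z_0-\frac M2U_1f_0=M\big(\alpha\phi_0^2-\dot U_0-b_0U_0-U_0^2\big) .
\label{lin2}
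\end{equation}

It remains to show that there are no further conditions, since (\ref{E6}) and (\ref{E7}) were imposed only at $v=0$. Take any solution of (\ref{nonlin})--(\ref{lin2}) and define $g$ and $F$ by (\ref{sol}). The Maxwell equations (\ref{maxK}) hold, because the part of the last one that is linear in $v$ is $m$ times the third. Differentiating $\kappa$ with the help of (\ref{nonlin}) gives
\begin{equation}
\kappa'-2a\kappa=M(2XY-2K+\alpha n^2)+\alpha mn^2=MU_1+\alpha mn^2 .
\label{kappa}
\end{equation}
By (\ref{R1})--(\ref{R4}), the form $\psi$ defined by (\ref{eqR}) therefore has $Q=P=0$, the given $X$ and $Y$, and $U=U_1v+U_0$. It follows that $\mathcal E_{--}$, $\mathcal E_{-1}$, $\mathcal E_{-+}$ and $\mathcal E_{11}$ vanish for all $v$. By symmetry only $\mathcal E_{1+}$ and $\mathcal E_{++}$ are left, and they vanish at $v=0$. Two components of (\ref{bianchi}) now read
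\begin{equation}
\partial_v\mathcal E_{1+}=0 ,\qquad \partial_v\mathcal E_{++}+(\partial_1+Y-X-2a)\,\mathcal E_{1+}=0 .
\end{equation}
Hence $\mathcal E=0$ everywhere, and we have proved the following.

\medskip
\noindent{\bf Result 1.} \emph{The aligned Kundt solutions are exactly the fields (\ref{sol}), where the functions of $(u,\rho)$ satisfy (\ref{nonlin})--(\ref{lin2}). They include all solutions with $F\neq0$ and $F\wedge\ast F=0$.}
\medskip

Where $X\neq0$, the algebraic relation in (\ref{nonlin}) eliminates $Y$. What remains is an unconstrained autonomous system for $(a,X,n)$, whose initial values are arbitrary functions of $u$. Equations (\ref{lin1}) and (\ref{lin2}) are then linear ordinary differential equations for $\phi_0$, $U_0$, $b_0$ and $f_0$ in turn. Since $H_iH^i=n^2$, the solutions with $n\neq0$ are not self-dual.

\section{Self-dual solutions}

We now set $n=0$, so that
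\begin{equation}
\ast F=\varphi(u)\,e^{-m\rho}\,du
\label{field}
\end{equation}
with $\varphi$ arbitrary. Multiplying the equation for $X'$ by $2X$ and using the algebraic relation gives
\begin{equation}
2XX'=(X^2-K)(3a-X) .
\label{XX}
\end{equation}
Suppose that $X'=0$ on an open set. Where $X^2\neq K$ we have $X=3a$. Where $X^2=K$ identically, (\ref{nonlin}) gives $X(Y-X)=a(Y-X)=0$, so either $Y=X$, or $X=3a=0$. Near each point of a dense open set, one of the following cases therefore occurs.

\medskip
\noindent{\bf 1.} The case $X=Y=k$, with $k^2=K$:
\medskip

\noindent Here $\kappa=a'=a^2+\Lambda_k$, where $\Lambda_k=2Mk-N$ is the cosmological constant of a maximally symmetric vacuum and may have either sign. After a shift $\rho\to\rho+G(u)$ we may write $a=-y'/y$, where $y(\rho)$ solves $y''+\Lambda_ky=0$. Then $U_1=0$ and $2z_0=y^2(f_0/y^2)'$. Equation (\ref{lin2}) becomes $(\partial_\rho+a+k)z_0'=S$, with
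\[
S=\alpha(M+2m-a-k)\varphi^2e^{-2m\rho}-M(\dot U_0+b_0U_0+U_0^2) .
\]
The general solution is
\begin{equation}
\begin{gathered}
U_0=\frac{\Gamma(u)e^{-k\rho}}{y} ,\qquad b_0=M\int U_0\,d\rho ,\\
f_0=2y^2\int\frac{d\rho}{y^2}\int d\rho\;y\,e^{-k\rho}\int d\rho\;\frac{e^{k\rho}S}{y} ,
\end{gathered}
\label{fam1}
\end{equation}
where $\Gamma$ and the integration constants are arbitrary functions of $u$.

For $y=e^{c\rho}$, with $c^2=-\Lambda_k$, all integrals are elementary. The equation for $f_0$ is $\Pi(\partial_\rho)f_0=2S$, where $\Pi(x)=x(x-2c)(x-c+k)$. Putting $v=e^{2c\rho}\hat v$ and taking $b_0=-MU_0/(k+c)$, we obtain for generic couplings
\begin{align}
g={}&d\rho^2+2e^{2c\rho}du\,d\hat v+\Big(f_0-\frac{2M\Gamma}{k+c}\,e^{(c-k)\rho}\,\hat v\Big)du^2 ,\nonumber\\
f_0={}&-\frac{\alpha(M+2m+c-k)\varphi^2e^{-2m\rho}}{2m(m+c)(2m+c-k)}+C_1(u)e^{(c-k)\rho}+C_2(u)+C_3(u)e^{2c\rho}\nonumber\\
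&+\frac{M\dot\Gamma\,e^{-(k+c)\rho}}{c(k+c)(k+3c)}-\frac{M(M-k-c)\Gamma^2e^{-2(k+c)\rho}}{2(k+c)^2(k+2c)(k+3c)} .
\label{explicit}
\end{align}
When a denominator vanishes or roots of $\Pi$ coincide, (\ref{fam1}) supplies the required powers of $\rho$. The waves of \cite{cds} are the members with $y=e^{c\rho}$ and $\Gamma=b_0=0$. In the notation of that paper, $\mu_1=c-k$, $\nu_1=\alpha(M+2m+c-k)$ and $2E_0^2=\varphi^2$. For $\Gamma\neq0$ the traceless Ricci tensor has a non-zero square by (\ref{R4}), so the metric is not isometric to any metric (\ref{ansatz}).

\medskip
\noindent{\bf 2.} The case $X=3a$, $a'=0$ and $X\neq Y$:
\medskip

\noindent The system (\ref{nonlin}) reduces to
\begin{equation}
Y=\frac{N-a^2}{M}-3a ,\qquad 2a^3+3Ma^2-2Na+MK=0 .
\label{cubic}
\end{equation}
So $a$ is a constant, as is $\kappa=M(X-Y)\neq0$.

We can remove $b_0$. The shifts $v\to v+\chi(u,\rho)$ and $\rho\to\rho+G(u)$ preserve the form (\ref{sol}) if $\chi'+2a\chi+\dot G=0$, and they send $b_0$ to $b_0+\kappa\chi+2a\dot G$. Since (\ref{lin1}) gives $b_0''+2ab_0'=0$, the choice $\chi=-b_0/\kappa$ is allowed. It leaves $b_0=b_0(u)$, which is removed by reparametrizing $u$ and rescaling $v$. Then $U_0=0$ as well.

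Using $MU_1=-2a\kappa$ from (\ref{kappa}), we arrive at
\begin{equation}
\begin{gathered}
g=d\rho^2+2\,du\,dv+4av\,du\,d\rho+(\kappa v^2+f_0)\,du^2 ,\\
\Pi(\partial_\rho)f_0=2\alpha(M+2m-a-Y)\varphi^2e^{-2m\rho} ,
\end{gathered}
\end{equation}
where now $\Pi(x)=x\big[(x+2a)(x+a+Y)-\kappa\big]$. Let $0,r_+,r_-$ be the roots of $\Pi$, and let $j\geq0$ be the multiplicity of $-2m$ as a root. Then
\begin{equation}
f_0=\frac{2\alpha(M+2m-a-Y)\varphi^2}{\Pi^{(j)}(-2m)}\,\rho^je^{-2m\rho}+C_0(u)+C_+(u)e^{r_+\rho}+C_-(u)e^{r_-\rho} ,
\end{equation}
with the usual changes for repeated or complex roots. These waves travel on spacelike warped $(A)dS$ or one of its limits. For $\varphi=0$, cases 1 and 2 give the types of solution with constant scalar invariants found in \cite{ds}.

\medskip
\noindent{\bf 3.} The case $X'\neq0$ and $X\neq0$:
\medskip

\noindent Now $Y=(3K-X^2)/2X$, and (\ref{nonlin}) is equivalent to
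\begin{equation}
a'=a^2-N+\frac{M(X^2+3K)}{2X} ,\qquad X'=\frac{(X^2-K)(3a-X)}{2X} .
\label{planar}
\end{equation}
We do not have the general orbit of this system in closed form. However, any initial values $a(u,0)$ and $X(u,0)\neq0$ determine a local solution. By Result 1, it extends to a solution of the full theory for every profile $\varphi(u)$. The trace of (\ref{eqR}) gives the scalar curvature
\begin{equation}
{\rm Scal}=4M(2X+Y)-6N=6M\Big(X+\frac KX\Big)-6N ,
\label{scal}
\end{equation}
which is not constant.

\medskip
\noindent{\bf Result 2.} \emph{Near each point of a dense open set, a self-dual solution with $F\neq0$ has the field (\ref{field}) and belongs to one of the families 1--3. Conversely, every member of these families is a solution. The same holds for vacuum Kundt solutions, with $\varphi=0$. Family 3 is non-empty for all couplings.}
\medskip

The last statement disagrees with \cite{ds}, so let us locate the difference. In the notation of that paper, $W_1=2a$, $f_2=\kappa$, $M=-\mu/\gamma$, $N=-2\mu^2\bar\sigma/\gamma$ and $K=\mu^2\bar\sigma^2-\gamma\bar\Lambda_0$. Its equations (19) and (21) are our algebraic relation and (\ref{kappa}). After its equation (24), the part of the $u\rho$ field equation that is linear in $v$ is said to overdetermine them. By (\ref{E6}), this condition is $U_1'=(3a-X)U_1$. Since $U_1=K-X^2$, it is just (\ref{XX}) and imposes nothing new.

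Family 3 also contains solutions that are smooth on all of $\mathbb R^3$. Suppose that $K=k^2>0$ and $\Lambda_k=-c^2$, with $3c>|k|$. The points $(a,X)=(\pm c,k)$ are equilibria of (\ref{planar}). The linearization there is triangular, with eigenvalues $2a$ and $3a-k$. Thus $(c,k)$ is a source and $(-c,k)$ is a sink. They are joined by the orbit $a=-c\tanh c\rho$, $X=k$. The basins of a source and of a sink are open, so every orbit through a point close to $(0,k)$ joins them too.

Take such an orbit with $X\not\equiv k$, independent of $u$. The linear equations (\ref{lin1}) and (\ref{lin2}) then have smooth solutions for all $u$ and $\rho$. The scalar curvature is bounded and non-constant, and tends to $-6c^2$ as $\rho\to\pm\infty$. We make no claim about geodesic completeness.

These solutions occur in the unitary region of \cite{redux}, which in our normalization is
\begin{equation}
\alpha<0 ,\qquad s>0 ,\qquad \Lambda<\mu^2s^3/\alpha^3 .
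\label{unitary}
\end{equation}
Indeed, $K\to+\infty$ as $\Lambda\to-\infty$ in this region. Since $c^2=(k-M)^2-\nu^2$, we then have $c/|k|\to1$, and the condition $3c>|k|$ is eventually satisfied.

\section{Solutions with a null Killing vector}

We now assume only that there is a null Killing vector $\xi$ that preserves $F$. Its dual 1-form satisfies $\iota_\xi\xi^\flat=0$ and $\iota_\xi d\xi^\flat=0$. Hence $\xi^\flat\wedge d\xi^\flat=0$, and $\xi^\flat=w\,du$ with $w>0$. As in \cite{gps}, we can choose coordinates in which $\xi=\partial_{\hat v}$ and
\begin{equation}
g=d\rho^2+2w(u,\rho)\,du\,d\hat v+f_0(u,\rho)\,du^2 .
\label{killing}
\end{equation}
This form is preserved by reparametrizations of $u$, and by shifts $\rho\to\rho+G(u)$ accompanied by a shift of $\hat v$. With $v=w\hat v$ it is a metric of the Appendix, with
\[
e^-=w\,d\hat v+\tfrac12f_0\,du ,\qquad a=-\frac{w'}{2w} ,\qquad b=-\frac{\dot w}{w} ,\qquad z=\tfrac12f_0'+af_0 .
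\]
In particular $b'=2\dot a$. We keep all three components of $H=h\,e^-+n\,e^1+\phi\,e^+$. Every frame component depends on $(u,\rho)$ only, so the Maxwell equations are
\begin{equation}
h'=(m+2a)h ,\quad n'=(m+2a)n ,\quad \dot h-bh=-mn ,\quad \phi'+m\phi=\dot n-zh .
\label{maxN}
\end{equation}
If $h=0$, Result 1 applies with $\kappa=U_1=0$. There are three cases.

\medskip
\noindent{\bf 1.} The case $h=n=0$:
\medskip

\noindent The conditions $U_1=\kappa=0$ give $X=k$ with $k^2=K$, and $a^2=-\Lambda_k$. So $a=-c$ is constant, and (\ref{nonlin}) gives $Y=k$. Reparametrizing $u$, we get $w=e^{2c\rho}$ and $b_0=U_0=0$. This is (\ref{fam1}) with $y=e^{c\rho}$ and $\Gamma=b_0=0$. These are the waves of \cite{cds}, with both roots $k$ and all degenerate values of the exponents allowed.

\medskip
\noindent{\bf 2.} The case $h=0$ and $n\neq0$:
\medskip

\noindent The third equation in (\ref{maxN}) requires $m=0$. The conditions $U_1=\kappa=0$ and the algebraic relation in (\ref{nonlin}) become
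\[
\alpha n^2=2(X^2-K) ,\qquad (X-M)^2-a^2=\nu^2 ,\qquad X(X-Y)=\alpha n^2 .
\]
In particular $X\neq0$. The differential equations in (\ref{nonlin}) reduce to $a'=(X-M)(X-Y)$ and $X'=a(X-Y)$, which imply the equation for $n$. Hence
\begin{equation}
X=M\pm\nu\cosh\theta ,\qquad a=\pm\nu\sinh\theta ,\qquad \theta'=X-Y=\frac{2(X^2-K)}{X} ,
\label{wall}
\end{equation}
on an interval where $\alpha(X^2-K)>0$.

Since $\theta'\neq0$, a shift of $\rho$ makes $\theta$ independent of $u$. We may then take $w=1/|n|$ and $b=0$. Equations (\ref{lin1}) give $\phi_0'=0$, $MU_0=-\alpha n\phi_0$ and $(a+X-M)U_0=0$. As $a+X-M=\pm\nu e^\theta\neq0$, we get $U_0=\phi_0=0$. Finally, (\ref{lin2}) factorizes as $(\partial_\rho-\theta')(\partial_\rho+a+X)z=0$. The solution is thus given by quadratures:
\begin{equation}
w=\frac1{|n|} ,\qquad \ast F=n\,d\rho ,\qquad (\partial_\rho+a+X)(\partial_\rho+2a)f_0=C(u)\,e^{\theta} .
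\label{wallwave}
\end{equation}
For $m=0$ the Maxwell field is dual to a free scalar, and the backgrounds with $f_0=0$ are the Poincar\'e invariant geometries studied in \cite{arvanitakis}.

\medskip
\noindent{\bf 3.} The case $h\neq0$:
\medskip

\noindent By (\ref{maxN}), $n/h$ depends on $u$ only. The coordinate $\rho+G(u)$ has $n+\dot Gh$ in place of $n$, so we can set $n=0$. Then $P=0$ and $Q=-\alpha h^2/M\neq0$, with $Q'=2(m+2a)Q$ and $\dot Q=2bQ$. Equation (\ref{E2}) gives $U=0$, and (\ref{R4}) with $b'=2\dot a$ gives $\dot a=0$. After reparametrizing $u$ we have $b=0$ and $\dot h=0$.

Put $L=M+2m$, $q=\alpha h\phi$ and $Z=zQ$. Equations (\ref{E1}), (\ref{R3}) and the sum of (\ref{E3}) and (\ref{E4}) give
\begin{equation}
Y=a+L ,\qquad q=N-a^2-2MX ,\qquad Z=2(XY-K) .
\label{alg}
\end{equation}
Equations (\ref{R2}) and (\ref{E4}) become
\begin{equation}
a'=a^2+M(a+X+L)-N ,\qquad X'=K-a^2-L(a+X) .
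\label{flow}
\end{equation}
Eliminating $V$ from (\ref{E5}) by (\ref{R4}), we obtain the constraint
\begin{equation}
\Phi:=M(X^2-K+q+Z)+Z'-2(m+2a)Z-\frac{q^2}{M}=0 .
\label{Phi}
\end{equation}

By (\ref{alg}) and (\ref{flow}), both $\Phi$ and $\Phi'$ are polynomials in $a$ and $x=MX$ with constant coefficients. Give $a$ weight one and $x$ weight two. The leading parts of $q$ and $MZ$ are $-(a^2+2x)$ and $2ax$, and the part of the derivation (\ref{flow}) that raises the weight is $(a^2+x)\partial_a$. The leading parts of $M\Phi$ and $M\Phi'$ are therefore
\[
-(x^2+10a^2x+a^4)\qquad\text{and}\qquad-4a(a^2+x)(a^2+5x) .
\]
They have no common factor, so neither have $\Phi$ and $\Phi'$, whatever the couplings. Two coprime polynomials in two variables have finitely many common zeros. Hence $a$ and $X$ are constant, and so is $q$.

The equilibrium conditions for (\ref{flow}) are $M(Y-X)=q$ and $M(XY-K)=-aq$. They give $MZ=-2aq$, and the constraint factorizes:
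\begin{equation}
\Phi=\frac{2q}{M}(2a+m)(2a-M)=0 .
\label{factor}
\end{equation}
Eliminating $X$, they also give $q=a^2+2MY-N$ and $K=Y^2-Lq/M$. With $N=K+M^2-\nu^2$, these imply $2mq=M[4m(a+m)-\nu^2]$. This excludes $m=0$, and we are left with
\begin{equation}
\begin{gathered}
a\in\Big\{-\frac m2,\ \frac M2,\ \frac{\nu^2}{4m}-m\Big\} ,\qquad q=2M\Big(a+m-\frac{\nu^2}{4m}\Big) ,\\
K=a^2+(M+2m)\Big(M+\frac{\nu^2}{2m}\Big) .
\end{gathered}
\label{except}
\end{equation}
By (\ref{par}), each choice of $a$ fixes $\Lambda$ in terms of $\alpha,\sigma,\mu$ and $m$. The fields are
\begin{equation}
w=e^{-2a\rho} ,\qquad h=h_0e^{(m+2a)\rho} ,\qquad n=0 ,\qquad \phi=\frac{q}{\alpha h} ,\qquad f_0'+2af_0=\frac{4aq}{\alpha h^2} ,
\label{exceptsol}
\end{equation}
with a constant $h_0\neq0$.

Conversely, these fields satisfy (\ref{maxN}), and they satisfy (\ref{E1})--(\ref{E5}) by construction. Equation (\ref{E6}) is trivial. Equation (\ref{E7}) reduces to $(2a-M)(2a+m)z=0$, which follows from (\ref{factor}) because $z=2aq/\alpha h^2$.

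\medskip
\noindent{\bf Result 3.} \emph{Suppose that a solution has a null Killing vector preserving $F$. Near each point of a dense open set, it is one of the following:}
\begin{enumerate}
\item[(i)] \emph{a wave (\ref{ansatz}) with $E=-B$, given by (\ref{field}) and (\ref{fam1}) with $y=e^{c\rho}$ and $\Gamma=b_0=0$;}
\item[(ii)] \emph{a solution (\ref{wall})--(\ref{wallwave}), which requires $m=0$;}
\item[(iii)] \emph{a solution (\ref{exceptsol}), which exists exactly when $m\neq0$ and $\Lambda$ takes one of the at most three values determined by (\ref{except}).}
\end{enumerate}

The solutions (iii) have the form (\ref{ansatz}), with $c=-a$ and $E^2-B^2=2q/\alpha$. For the third value of $a$ we have $q=0$, and they describe a null field on a spacetime of constant curvature. For the first two values $q$ is generically non-zero, so $E=-B$ is not always necessary even within (\ref{ansatz}). The argument given for it in \cite{cds} establishes $(E+B)\dot E=0$, which leaves $u$-independent fields open. A concrete example is
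\begin{equation}
\begin{gathered}
\alpha=-1 ,\qquad\sigma=0 ,\qquad\mu=-2 ,\qquad m=\tfrac12 ,\qquad\Lambda=-\tfrac{17}4 ,\\
g=d\rho^2+2e^{-\rho}du\,d\hat v+e^{-3\rho}du^2 ,\qquad \ast F=e^{\rho/2}d\hat v-\tfrac12e^{-3\rho/2}du .
\end{gathered}
\end{equation}
Here $M=\nu=q=1$, $a=M/2$ and $E^2-B^2=-2$. The metric is not Einstein, since $z'\neq0$, and the couplings lie in the unitary region (\ref{unitary}).

\section{Conclusion}

We have shown that a self-dual Maxwell-Chern-Simons field forces a solution of MMG to be Kundt, and we have reduced the general aligned Kundt solution to ordinary differential equations. Of the three self-dual families, two are integrated completely, and the $pp$-waves of \cite{cds} form a subfamily of the first. The third is governed by the planar system (\ref{planar}). It supplies a branch missing from the vacuum classification and has smooth representatives on $\mathbb R^3$ in the unitary region. We have also found all solutions with a null Killing vector preserving $F$, which settles when such a vector implies self-duality.

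It remains open whether (\ref{planar}) can be integrated in closed form for special couplings. Kundt solutions with a general non-aligned Maxwell field are also outside the present analysis.

\appendix

\section{Connection, curvature and field equations for the Kundt metric}

For the metric (\ref{kundt}) we write $g=2e^+e^-+(e^1)^2$, with co-frame and dual frame
\begin{equation}
\begin{gathered}
e^+=du ,\qquad e^1=d\rho ,\qquad e^-=dv+W d\rho+\tfrac12f\,du ,\\
\partial_+=\partial_u-\tfrac12f\partial_v ,\qquad\partial_1=\partial_\rho-W\partial_v ,\qquad\partial_-=\partial_v .
\end{gathered}
\end{equation}
The sign of $\rho$ is chosen so that $\ast1=e^+\wedge e^1\wedge e^-$. Then $\ast e^+=e^+\wedge e^1$, $\ast e^1=e^-\wedge e^+$ and $\ast e^-=e^1\wedge e^-$. The orthonormal co-frame in (\ref{ansatz}) has $e^0=(e^+-e^-)/\sqrt2$ and $e^2=(e^++e^-)/\sqrt2$. With $a,b,z$ as in Section 3,
\begin{equation}
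de^+=de^1=0 ,\qquad de^-=-2a\ast e^-+b\ast e^1-z\ast e^+ .
\end{equation}
The solution of $de+\bar\omega\times e=0$ is
\begin{equation}
\bar\omega^+=-a\,e^+ ,\qquad\bar\omega^1=a\,e^1+b\,e^+ ,\qquad\bar\omega^-=a\,e^--z\,e^+ .
\end{equation}
Using $\partial_-z=\partial_1b-2\partial_+a$, which follows from $d^2e^-=0$, we obtain the curvature
\begin{align}
\bar R^+&=-\partial_-a\ast e^1+(\partial_1a-a^2)\ast e^+ ,\nonumber\\
\bar R^1&=-\partial_-a\ast e^-+(\partial_-b-a^2)\ast e^1+(\partial_+a-\partial_1b)\ast e^+ ,\\
\bar R^-&=(\partial_1a-a^2)\ast e^-+(\partial_+a-\partial_1b)\ast e^1+\partial_1z\ast e^+ .\nonumber
\end{align}

For a general field $H=h\,e^-+n\,e^1+\phi\,e^+$, the Maxwell equations (\ref{max}) are
\begin{equation}
\begin{gathered}
\partial_1h-\partial_-n=(m+2a)h ,\qquad \partial_-\phi-\partial_+h+bh=mn ,\\
\partial_+n-\partial_1\phi-zh=m\phi ,\qquad \partial_+h-bh+\partial_1n-2an+\partial_-\phi=0 .
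\end{gathered}
\end{equation}
The field in (\ref{ansatz}) has $n=0$, $h=-(E+B)/\sqrt2$ and $\phi=-(E-B)/\sqrt2$.

In the notation (\ref{comp}),
\[
\psi^+=Qe^-+Pe^1+Xe^+ ,\quad\psi^1=Pe^-+Ye^1+Ue^+ ,\quad\psi^-=Xe^-+Ue^1+Ve^+ .
\]
Since $(e\times\psi)_i=(\psi^l{}_l\,\eta_{ij}-\psi_{ij})\ast e^j$, equation (\ref{eqR}) reads
\begin{gather}
MQ=-\alpha h^2 ,\qquad MP=\partial_-a-\alpha hn ,\label{R1}\\
\partial_1a-a^2=M(X+Y)-N+\tfrac\alpha2n^2 ,\label{R2}\\
\partial_-b-a^2=2MX-N-\tfrac\alpha2n^2+\alpha h\phi ,\label{R3}\\
MU=\partial_1b-\partial_+a-\alpha n\phi ,\qquad MV=-\partial_1z-\alpha\phi^2 .\label{R4}
\end{gather}
The components $(--)$, $(-1)$, $(-+)$, $(+-)$, $(11)$, $(1+)$ and $(++)$ of (\ref{eqE}) are, in this order,
\begin{align}
\partial_1Q-(3a+Y)Q-\partial_-P+P^2&=\alpha h^2 ,\label{E1}\\
\partial_-X+(a-X)P-\partial_+Q+(2b+U)Q&=\alpha hn ,\label{E2}\\
-\partial_1X+\partial_+P+a(X-Y)+XY-(b+U)P-zQ&=K-\tfrac\alpha2n^2 ,\label{E3}\\
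\partial_1X-\partial_-U-a(X-Y)+XY-UP&=K-\tfrac\alpha2n^2 ,\label{E4}\\
\partial_-U-\partial_+P+bP+X^2+(z-V)Q&=K+\tfrac\alpha2n^2-\alpha h\phi ,\label{E5}\\
\partial_+Y-\partial_1U+(a-X)U+(V-2z)P&=\alpha n\phi ,\label{E6}\\
\partial_+U-\partial_1V+(b+U)U-(a+Y)V+z(Y-X)&=\alpha\phi^2 .\label{E7}
\end{align}
The other two components follow from the symmetry of $\mathcal E_{ij}$.

\end{document}
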